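\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LV}{\mathcal{L}_V}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Nonhomogeneous elliptic equations with a one-sided\\[2mm]
Hardy--Leray bound on the potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the nonnegative solutions of $-\Delta u+Vu=f$ in a punctured domain of $\R^N$, with zero boundary data, for subcritical potentials $V\le\Lambda|x|^{-2}$. For $N\le4$, a solution is determined by $f$ and one Dirac mass, with no lower bound or symmetry required of $V$. For $N\ge5$, the same holds when a Wiener type series formed from $V_-$ diverges, and we prove that this condition is optimal. In particular, the Picard principle holds for all negative potentials if and only if $N\le4$.
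\end{abstract}

\noindent{\small{\bf Keywords}: Isolated singularity, Hardy--Leray potential, Picard principle, Harnack inequality.}\vspace{1mm}

\noindent{\small{\bf MSC2010}: 35J10, 35B40, 31C35.}

\section{Introduction}

In all that follows, $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^2$ domain with $0\in\Omega$, $\Omega^*=\Omega\setminus\{0\}$ and $\LV=-\Delta+V$. We study the problem
\begin{equation}\label{P}
\LV u=f\quad{\rm in}\ \Omega^*,\qquad u=0\quad{\rm on}\ \partial\Omega,
\end{equation}
where $V,f\in C^\gamma_{loc}(\overline\Omega\setminus\{0\})$ for some $\gamma\in(0,1)$. Solutions belong to $C^2(\Omega^*)\cap C(\overline\Omega\setminus\{0\})$. We write $B_r=B_r(0)$, $S_r=\partial B_r$, $\Omega_r=\Omega\setminus\overline{B_r}$ for small $r>0$, and $t_\pm=\max\{\pm t,0\}$.

For $V=0$, Brezis and Lions \cite{BL} described the singularity of a nonnegative solution by a Dirac mass. Chen, Quaas and Zhou \cite{CQZ} did the same for $V=\mu|x|^{-2}$ with $\mu\ge\mu_0=-(N-2)^2/4$. Put $\tau_\pm=-\frac{N-2}2\pm\sqrt{\mu-\mu_0}$, $\Gamma_\mu=|x|^{\tau_+}$ and $\Phi_\mu=|x|^{\tau_-}$, with an extra factor $-\ln|x|$ in $\Phi_\mu$ if $\mu=\mu_0$. Their main result \cite[Theorem 1.3]{CQZ} gives, for $f\in L^1(\Omega,\Gamma_\mu dx)$, a family of solutions $u_k$, indexed by the Dirac mass in a weighted distributional identity, which contains all nonnegative solutions. If $f=o(|x|^{\tau_--2})$, then $u_k/\Phi_\mu\to k$ at the origin. If $f\ge0$ is not in $L^1(\Omega,\Gamma_\mu dx)$, there is no nonnegative solution. This theory has been carried over to measure data \cite{CV1}, to boundary singularities \cite{CQZ2,CV2} and to the fractional Laplacian \cite{CW}, always for an explicit homogeneous potential.

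For a general potential, such a classification requires the {\it Picard principle}: any two positive solutions of (\ref{P}) with $f=0$ are proportional. This is known when $|V|\le C|x|^{-2}$, see Pinchover \cite{P} and, for related results, Murata \cite{M}. In \cite{GP1,GP2,H}, which also treat quasilinear operators, the pointwise bound is replaced by scale invariant bounds of Morrey or Kato--Wolff type on $|V|$. The method is a uniform Harnack inequality on annuli, which needs control of both $V_+$ and $V_-$. Some control of $V_+$ is necessary, by an example of Nakai and Tada \cite{NT}. For $V\le0$, Hansen and Netuka \cite{HN} proved the principle when $V$ is small, or nearly radial, on a suitable sequence of shells. To our recollection, the case $N=2$, $V\le0$ was settled in general by Nakai and Tada, and we claim no novelty for that case.

Our purpose is to determine exactly how large $V_-$ may be. We assume:
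\begin{itemize}
\item[$(V_1)$] $V(x)\le\Lambda|x|^{-2}$ in $\Omega^*$ for some $\Lambda\ge0$;
\item[$(V_2)$] $\LV$ is subcritical, that is, some positive $s\in C^2(\Omega^*)$ satisfies $\LV s\ge0$ and $\LV s\not\equiv0$.
\end{itemize}
Condition $(V_2)$ is necessary for (\ref{P}) to have a nonnegative solution for even one nontrivial $f\ge0$. To measure $V_-$, fix any $p\in[\frac N2,\infty]$, let $r_j=2^{-j}$ and $A_j=\{r_{j+1}<|x|<r_j\}$, and for those $j$ with $\overline{B_{r_j}}\subset\Omega$ put
$$
n_j=\Big(\int_{A_j}|x|^{2p-N}V_-^p\,dx\Big)^{\frac1{2p-N+1}}\quad(p<\infty),\qquad
n_j=\sup_{A_j}|x|V_-^{1/2}\quad(p=\infty).
$$
Our third hypothesis is
\begin{equation}\label{W}
\sum_j\frac1{\kappa_N(n_j)}=+\infty,\qquad{\rm where}\quad
\kappa_N(t)=\begin{cases}1&{\rm if}\ N\le4,\\ \ln(e+t)&{\rm if}\ N=5,\\ (1+t)^{N-5}&{\rm if}\ N\ge6.\end{cases}
\end{equation}
{\it It holds for every $V$ when $N\le4$.}

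The role of $\Gamma_\mu$ is taken by a solution of minimal growth at the origin. Fix a positive $b\in C^2(\partial\Omega)$. Let $\Gamma_r$ solve $\LV\Gamma_r=0$ in $\Omega_r$, with $\Gamma_r=b$ on $\partial\Omega$ and $\Gamma_r=0$ on $S_r$, and set
$$
\Gamma=\lim_{r\to0}\Gamma_r,\qquad \LV^*\xi=\Gamma^{-1}\LV(\Gamma\xi)=-\Delta\xi-2\nabla\ln\Gamma\cdot\nabla\xi .
$$
Let $\mathbb X$ be the space of functions in $C^{1,1}(\overline\Omega)$ which vanish on $\partial\Omega$ and are constant near $0$. We begin with the fundamental solution.

\begin{theorem}\label{T1}
Assume $(V_1)$, $(V_2)$ and (\ref{W}). Then problem (\ref{P}) with $f=0$ has a positive solution $K$ such that
$$
\int_\Omega K\,\LV^*(\xi)\,\Gamma dx=\xi(0),\quad\forall\,\xi\in\mathbb X,
$$
and all its nonnegative solutions are multiples of $K$.
\end{theorem}

We call a solution $u$ of (\ref{P}) {\it semibounded} if $u\ge-s$ for some nonnegative $s\in C^2(\Omega^*)\cap C(\overline\Omega\setminus\{0\})$ with $\LV s\ge0$. Nonnegative solutions are semibounded. Let $\overline v(r)$ be the mean of a function $v$ over $D_r=\{r/2\le|x|\le2r\}$, and let
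$$
W_f(x)=\int_0^{|x|/4}\rho^{1-N}\int_{B_\rho(x)}|f|\,dy\,d\rho .
$$
Our main result is the following classification.

\begin{theorem}\label{T2}
Assume $(V_1)$, $(V_2)$ and (\ref{W}).

$(i)$ If $f\in L^1(\Omega,\Gamma dx)$, then for each $k\in\R$ problem (\ref{P}) has exactly one semibounded solution $u_k$ such that
\begin{equation}\label{I}
\int_\Omega u_k\,\LV^*(\xi)\,\Gamma dx=\int_\Omega f\xi\,\Gamma dx+k\,\xi(0),\quad\forall\,\xi\in\mathbb X.
\end{equation}
It is $u_k=\G[f]+kK$, where $\G$ is the minimal Green operator of $\LV$ in $\Omega^*$.

$(ii)$ If $f\in L^1(\Omega,\Gamma dx)$, every semibounded solution $u$ equals some $u_k$, and $k\ge0$ if $u\ge0$.

$(iii)$ If $f\ge0$ and $\int_\Omega f\,\Gamma dx=+\infty$, there is no nonnegative solution.

$(iv)$ Let $f\in L^1(\Omega,\Gamma dx)$, and let $N\le4$ or $\sup_jn_j<\infty$. Then the mean of $|u_k/K-k|$ over $D_r$ tends to zero as $r\to0$. The pointwise limit $\lim_{x\to0}u_k/K=k$ holds if
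\begin{equation}\label{Ka}
\lim_{x\to0}W_f(x)/\overline K(|x|)=0,
\end{equation}
and in particular if $f=O(|x|^{-2}\overline K(|x|))$. When $f\ge0$ and $|V|\le C|x|^{-2}$, condition (\ref{Ka}) is also necessary for that limit.
\end{theorem}

Even for $V=\mu|x|^{-2}$, part $(iv)$ sharpens \cite{CQZ}; see Section 5.2. We next show that (\ref{W}) cannot be weakened.

\begin{theorem}\label{T3}
Let $N\ge5$, let $q\ge2$ be an integer, and let $t_j\ge0$ be any sequence with $\sum_j1/\kappa_N(t_j)<\infty$. Then there is a potential $V\le0$, smooth in $\overline\Omega\setminus\{0\}$ and satisfying $(V_2)$, such that $n_j\le t_j$ for all $j$ and all $p\in[\frac N2,\infty]$, and such that (\ref{P}) with $f=0$ has $q$ linearly independent positive solutions.
\end{theorem}

Thus, among the potentials satisfying $(V_1)$ and $(V_2)$, a bound $n_j\le t_j$ forces the classification if and only if $\sum_j1/\kappa_N(t_j)=\infty$. For $p=\infty$ we obtain the following thresholds for a lower bound near the origin:
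\begin{center}
\begin{tabular}{ll}
$N\le4$: & no lower bound is needed;\\[1mm]
$N=5$: & $V\ge-|x|^{-2}\exp(C|\ln|x||^\beta)$ suffices if and only if $\beta\le1$;\\[1mm]
$N\ge6$: & $V\ge-C|x|^{-2}|\ln|x||^\beta$ suffices if and only if $\beta\le\frac2{N-5}$.
\end{tabular}
\end{center}
The optimality concerns the size of $V_-$ as measured by $n_j$. For $N\ge5$, the criteria of \cite{GP1,GP2,HN} use other information on $V$, and we do not claim to contain them.

The main tool is a Harnack inequality for the {\it quotient} $w=v/u$ of two positive solutions, which survives when $u$ and $v$ satisfy no uniform Harnack inequality themselves. Since ${\rm div}(u^2\nabla w)=0$, we face a nonuniformly elliptic equation. We borrow from Bella and Sch\"affner \cite{BS} the idea of a radial cut-off adapted to the solution. Their Harnack inequality needs a bound for $u^2$ in $L^s$ with $s>\frac{N-1}2$, which $(V_1)$ provides only when $N\le3$. We run instead a De Giorgi iteration on the masses $\int(1+V_-)(v-ku)_+dx$. The threshold between $N=4$ and $N=5$ arises because the Newtonian potential of a segment is locally square integrable exactly when $N\le4$.

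Section 2 contains the preliminaries and the inequality for quotients. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. In Section 5 we prove Theorem \ref{T3}, return to the Hardy--Leray potentials, and treat the measure potentials of \cite{HN}.

\section{Preliminary}

\subsection{Comparison principle and Green operator}

The following consequences of $(V_2)$ are classical, see \cite{M} and \cite[Chapter 4]{Pi}. The principal Dirichlet eigenvalue of $\LV$ in $\Omega_r$ is positive. Hence the comparison principle holds, and the Dirichlet problem is uniquely solvable, in $\Omega_r$ and its $C^2$ subdomains. As $r\downarrow0$, the Green functions $G_r$ of $\Omega_r$ increase to the minimal Green function $G$, and $G(x,\cdot)$ is continuous in $\Omega^*\setminus\{x\}$ and integrable near $x$. We denote the corresponding operators by $\G_r$ and $\G$.

We also use a standard compactness property. Suppose that solutions of $\LV u=f$ in $\Omega_r$, $r\to0$, have the same $C^2$ data on $\partial\Omega$ and are locally uniformly bounded in $\Omega^*$. By comparison and elliptic estimates \cite[Chapters 6 and 9]{GT}, a subsequence converges to a classical solution in $\Omega^*$, in $C^1(\overline{\Omega_\rho})\cap H^2(\Omega_\rho)$ for every $\rho$.

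\begin{lemma}\label{L1}
Assume $(V_2)$. Then $\Gamma$ is a positive solution of $\LV\Gamma=0$ in $\Omega^*$ with $\Gamma=b$ on $\partial\Omega$. For $f\ge0$, problem (\ref{P}) has a nonnegative solution if and only if $\int_\Omega f\,\Gamma dx<\infty$. In that case $\G[f]$ is the smallest one, and $\G_r[f]\to\G[f]$ in $C^1(\overline{\Omega_\rho})$ for every $\rho$.
\end{lemma}
{\bf Proof.} By comparison, $\Gamma_r$ increases as $r\downarrow0$. Fix $\rho$ and a smooth $\zeta$ equal to $1$ near $\partial\Omega$ and to $0$ near $\overline{B_\rho}$. For $r<\rho$ we have $\Gamma_r=\zeta\Gamma_\rho-\G_r[\LV(\zeta\Gamma_\rho)]$, and $\LV(\zeta\Gamma_\rho)$ is bounded with compact support in $\Omega^*$. So $\Gamma$ is finite, and the first assertion follows from the local Harnack inequality and compactness.

Fix $x\in\Omega^*$ and a small $\delta>0$. Compare $G_r(x,\cdot)$ with multiples of $\Gamma_r$, first in $\Omega_r\setminus\overline{B_\delta(x)}$ and then in $B_\delta\setminus\overline{B_r}$. Both functions vanish on $S_r$, so the constants do not depend on small $r$, and
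$$
G(x,\cdot)\le C\,\Gamma\quad{\rm in}\ \Omega^*\setminus B_\delta(x),\qquad
\Gamma\le C\,G(x,\cdot)\quad{\rm in}\ B_\delta\setminus\{0\}.
$$
Thus $\G[f](x)<\infty$ if and only if $\int_\Omega f\,\Gamma dx<\infty$. A nonnegative solution dominates each $\G_r[f]$, hence $\G[f]$. Conversely, let $\G[f]$ be finite. The Harnack inequality, applied to $\G_r[f]-\G_\rho[f]\ge0$ in $\Omega_\rho$, shows that $\G_r[f]$ is locally uniformly bounded, and compactness applies.\fin

\subsection{Estimates for super and sub solutions}

We recall two facts. Let $D$ be a domain and $E\subset D$ a compact set. The weak Harnack inequality \cite[Theorem 8.18]{GT}, used along chains of balls, gives
\begin{equation}\label{wH}
\int_Eu\,dx\le C(N,\Lambda,D,E)\inf_Eu\qquad{\rm if}\quad u\ge0,\ \ \Delta u\le\Lambda u\ \ {\rm in}\ D.
\end{equation}
Next, let $z_\rho(x)$ be the mean of a continuous function $z$ over $B_\rho(x)$, with $z_0=z$. If $-\Delta z\le\sigma$ near $\overline{B_d(x)}$ for a measure $\sigma\ge0$, then
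\begin{equation}\label{mv}
z_\ell(x)\le z_d(x)+C(N)\int_\ell^d\rho^{1-N}\sigma(B_\rho(x))\,d\rho,\qquad0\le\ell\le d.
\end{equation}
This follows by mollification from the identity
$$
\partial_\rho z_\rho(x)=\frac1{2|B_1|\rho^{N+1}}\int_{B_\rho(x)}(\rho^2-|y-x|^2)\Delta z\,dy .
$$

In the next two lemmas, $V\in C(\overline{B_2})$ satisfies $V\le\Lambda$, and constants depend only on $N,p,\Lambda$. For a domain $D$ we put $n(D)=\|V_-\|_{L^p(D)}^{p/(2p-N+1)}$, the exponent being $\frac12$ if $p=\infty$.

\begin{lemma}\label{L2}
Let $u\in C^2(B_2)$, $u\ge1$ and $\LV u\ge0$. Then every Lipschitz function $\phi$ with compact support in $B_2$ satisfies
$$
\int(1+V_-)\,u\,\phi^2dx\le C\int u^2|\nabla\phi|^2dx .
$$
\end{lemma}
{\bf Proof.} Testing $\Delta u\le\Lambda u$ with $\phi^2/u$ gives $\int\phi^2|\nabla\ln u|^2\le4\int|\nabla\phi|^2+2\Lambda\int\phi^2$. By the Poincar\'e inequality and $u\ge1$,
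\begin{equation}\label{log}
\int\phi^2(1+|\nabla\ln u|)^2dx\le C\int u^2|\nabla\phi|^2dx .
\end{equation}
Let $\psi=\exp(\sqrt{\Lambda+1}\,x_1)$. Then $u\Delta\psi-\psi\Delta u\ge(\Lambda+1-V)u\psi\ge(1+V_-)u\psi$, so
$$
\int(1+V_-)u\psi\phi^2\le-2\int\phi\nabla\phi\cdot(u\nabla\psi-\psi\nabla u)
\le C\int u|\nabla\phi|\;|\phi|(1+|\nabla\ln u|).
$$
We conclude by the Cauchy--Schwarz inequality and (\ref{log}).\fin

The dimension enters through the following choice of a cut-off function.

\begin{lemma}\label{L3}
Let $z\ge0$ be Lipschitz in $B_2$ with $-\Delta z\le V_-z$ weakly, let $n=n(B_2)$ and $1\le r<R\le2$. Then there is a Lipschitz function $\eta$ with compact support in $B_R$, equal to $1$ in $B_r$, such that
$$
\int z^2|\nabla\eta|^2dx\le\frac{C\kappa_N(n)}{(R-r)^{3N}}\,a^2,\qquad a=\int_{B_R}(1+V_-)z\,dx .
$$
\end{lemma}
{\bf Proof.} We may assume $a>0$. Put $d=(R-r)/4$, $A=24a/d$ and $d\sigma=V_-z\chi_{B_R}dx$. Let $T$ be the set of $t\in[r+d,r+2d]$ such that
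$$
\sigma(\{y:\ ||y|-t|<\rho\})\le A\rho,\quad\forall\,\rho>0 .
$$
Apply the weak type maximal inequality on $\R$ to the image of $\sigma$ under $y\mapsto|y|$. It shows that the excluded radii have measure at most $6a/A$, so $|T|\ge3d/4$.

Let $F_\rho(x)=\rho^{2-N}\sigma(B_\rho(x))$. For $t\in T$ and $\rho\le d$, the definition of $T$ and Fubini's theorem give
$$
\sup_{S_t}F_\rho\le A\rho^{3-N},\qquad\int_{S_t}F_\rho\,dS\le CA\rho^2 .
$$
Hence, for $0\le\ell\le d$,
$$
\int_{S_t}\Big(\int_\ell^dF_\rho\frac{d\rho}\rho\Big)^2dS
\le CA^2\int_\ell^d\int_0^{s}\rho^2s^{3-N}\,\frac{d\rho}\rho\,\frac{ds}s
\le CA^2\int_\ell^1s^{4-N}ds .
$$
For $x\in S_t$ we have $\overline{B_d(x)}\subset B_R$ and $z_d(x)\le Cd^{-N}a$. So (\ref{mv}) yields
\begin{equation}\label{sph}
\int_{S_t}z_\ell^2\,dS\le Cd^{-2N}a^2\Big(1+\int_\ell^1s^{4-N}ds\Big),\qquad t\in T.
\end{equation}

{\it The case $N\le4$.} Take $\ell=0$ and $\eta(x)=|T\cap(|x|,\infty)|/|T|$. Then
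$$
\int z^2|\nabla\eta|^2dx=|T|^{-2}\int_T\int_{S_t}z^2\,dS\,dt\le Cd^{-2N-1}a^2 .
$$

{\it The case $N\ge5$.} Take $\ell=\varepsilon d/(1+n)$, where $\varepsilon=\varepsilon(N,p)\in(0,1)$ is fixed below. If $p<\infty$, Fubini's theorem and Chebyshev's inequality give $T'\subset T$ with $|T'|\ge d/2$ such that
$$
\int_{||y|-t|<\ell}V_-^p\,dy\le\frac{8\ell}d\,n^{2p-N+1},\qquad t\in T'.
$$
For $t\in T'$ and $x\in S_t$ it follows that $\ell^{2p-N}\int_{B_\ell(x)}V_-^p\le8(\varepsilon d)^{2p-N+1}/d\le8\varepsilon$. By H\"older's inequality, $\|V_-\|_{L^{N/2}(B_\ell(x))}\le C\varepsilon^{1/p}$. If $p=\infty$, this norm is at most $C\varepsilon^2$, and we take $T'=T$. In both cases the Sobolev inequality allows us to fix $\varepsilon$ so that
$$
\int V_-\phi^2\le\frac12\int|\nabla\phi|^2,\quad\forall\,\phi\in H^1_0(B_\ell(x)).
$$

Let $\zeta(y)=(1-|y-x|/\ell)_+^{(N+2)/2}$. Testing $-\Delta z\le V_-z$ with $\zeta^2z$ now gives $\int|\nabla(\zeta z)|^2\le2\int z^2|\nabla\zeta|^2$. With $2^*=\frac{2N}{N-2}$, the Sobolev and H\"older inequalities yield
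$$
\|\zeta z\|_{L^{2^*}}\le\frac C\ell\|\zeta^{\frac N{N+2}}z\|_{L^2}
\le\frac C\ell\|\zeta z\|_{L^{2^*}}^{\frac N{N+2}}\|z\|_{L^1(B_\ell(x))}^{\frac2{N+2}} .
$$
Therefore $\int_{B_{\ell/2}(x)}z^2\le C\ell^2\|\zeta z\|_{L^{2^*}}^2\le C\ell^Nz_\ell(x)^2$. We integrate this over $x\in S_t$. If $t<|y|<t+\ell/4$, the area of $S_t\cap B_{\ell/2}(y)$ is at least $c\ell^{N-1}$. Also $1+\int_\ell^1s^{4-N}ds\le Cd^{4-N}\kappa_N(n)$. So (\ref{sph}) gives
\begin{equation}\label{shell}
\frac1\ell\int_{t<|y|<t+\ell/4}z^2dy\le C\int_{S_t}z_\ell^2\,dS\le Cd^{4-3N}\kappa_N(n)\,a^2,\qquad t\in T'.
\end{equation}

Let $\eta_t$ equal $1$ in $B_t$, vanish outside $B_{t+\ell/4}$ and be affine in $|y|$ in between. Put $\eta=|T'|^{-1}\int_{T'}\eta_t\,dt$. Then
$$
|\nabla\eta(y)|=\frac4{\ell|T'|}\,\big|T'\cap(|y|-\ell/4,|y|)\big|\le\frac1{|T'|},
$$
and consequently
$$
\int z^2|\nabla\eta|^2\le\frac1{|T'|}\int z^2|\nabla\eta|
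=\frac4{|T'|^2}\int_{T'}\frac1\ell\int_{t<|y|<t+\ell/4}z^2\,dy\,dt .
$$
The lemma follows from (\ref{shell}).\fin

\subsection{Harnack inequality for quotients}

\begin{proposition}\label{PH}
Let $D$ be a bounded domain, $E\subset D$ a compact set of positive measure, and $V\in C(\overline D)$ with $V\le\Lambda$. Let $u,v\in C^2(D)$ be nonnegative, with $\LV u\ge0$ and $\LV v=0$. Then
\begin{equation}\label{H}
v(x)\int_Eu\,dy\le C\,\kappa_N(n(D))\;u(x)\int_Ev\,dy,\quad\forall\,x\in E,
\end{equation}
where $C=C(N,p,\Lambda,D,E)$. In particular, for $N\le4$ the constant in (\ref{H}) does not depend on $V_-$.
\end{proposition}
{\bf Proof.} By (\ref{wH}) we may assume $u,v>0$. We claim that if $\overline{B_3}\subset D$ and $u\ge1$ in $B_2$, then
\begin{equation}\label{ball}
\sup_{B_1}\frac vu\le C\kappa\int_{B_3}v\,dx,\qquad\kappa=\kappa_N(n(B_2)).
\end{equation}
Let $w=v/u$, so that ${\rm div}(u^2\nabla w)=u\Delta v-v\Delta u\ge0$. For $M>0$ and $i\ge0$ put
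$$
k_i=M(1-2^{-i}),\quad\rho_i=1+2^{-i},\quad w_i=(w-k_i)_+,\quad a_i=\int_{B_{\rho_i}}(1+V_-)\,uw_i\,dx .
$$
Since $\LV(v-k_iu)\le0$, Kato's inequality shows that $z=uw_i=(v-k_iu)_+$ satisfies $-\Delta z\le V_-z$. Let $\eta$ be given by Lemma \ref{L3} for this $z$, with $r=\rho_{i+1}$ and $R=\rho_i$. Testing the inequality for $w$ with $\eta^2w_i$, we obtain
$$
\int u^2|\nabla(\eta w_i)|^2dx\le\int z^2|\nabla\eta|^2dx\le C\kappa\,2^{3Ni}a_i^2 .
$$
Moreover $w_{i+1}\le w_i^2/(k_{i+1}-k_i)$. Hence Lemma \ref{L2} gives, with $L=2^{3N+1}$,
$$
a_{i+1}\le\frac{2^{i+1}}M\int(1+V_-)\,u\,(\eta w_i)^2dx\le\frac{C_1\kappa}M\,L^ia_i^2 .
$$
Choose $M=C_1L\kappa a_0$. By induction $a_i\le L^{-i}a_0$, so $w\le M$ in $B_1$. Finally, we test $V_-v\le-\Delta v+\Lambda v$ with a smooth cut-off function, equal to $1$ in $B_2$ and supported in $B_3$. This gives $a_0\le C\int_{B_3}v$ and proves (\ref{ball}).

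In the general case, take $\delta>0$ such that $E'=\{{\rm dist}(\cdot,E)\le3\delta\}\subset D$. For $x\in E$, rescale (\ref{ball}) to $B_{3\delta}(x)$. Since $\kappa_N(Ct)\le C'\kappa_N(t)$, we get
$$
\frac{v(x)}{u(x)}\inf_{E'}u\le C\kappa_N(n(D))\int_{E'}v\,dy .
$$
By (\ref{wH}), $\int_Eu\le C\inf_{E'}u$ and $\int_{E'}v\le C\inf_{E'}v\le C\int_Ev$. This proves (\ref{H}).\fin

\section{Distributional identities}

\subsection{The Dirac mass as a flux}

For a solution $u$ of (\ref{P}) with $f\in L^1(\Omega,\Gamma dx)$, put
$$
k(u)=-\int_{\partial\Omega}\Gamma\,\partial_{\bf n}u\,dS-\int_\Omega f\,\Gamma dx,
$$
where ${\bf n}$ is the outer normal. This quantity is linear in $u$.

\begin{lemma}\label{L4}
Assume $(V_2)$ and $f\in L^1(\Omega,\Gamma dx)$. Every solution $u$ of (\ref{P}) satisfies identity (\ref{I}) with $k=k(u)$. Moreover, $k(\G[f])=0$.
\end{lemma}
{\bf Proof.} For $\xi\in\mathbb X$, the function $\phi=\Gamma(\xi-\xi(0))$ vanishes near $0$, and $\LV\phi=\Gamma\LV^*\xi$. Green's formula gives
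$$
\int_\Omega u\,\LV\phi\,dx=\int_\Omega f\phi\,dx-\xi(0)\int_{\partial\Omega}\Gamma\,\partial_{\bf n}u\,dS,
$$
which is the first assertion. For the second we may assume $f\ge0$. Green's formula in $\Omega_r$ gives $\int_{\Omega_r}f\,\Gamma_rdx=-\int_{\partial\Omega}\Gamma\,\partial_{\bf n}\G_r[f]\,dS$, and Lemma \ref{L1} allows us to let $r\to0$.\fin

\subsection{Fundamental solution}

\noindent{\bf Proof of Theorem \ref{T1}.} {\it Existence.} Take positive solutions of $\LV u=0$ in $\Omega_r$ which vanish on $\partial\Omega$ and equal $1$ at a fixed point. By the Harnack inequality and compactness, a subsequence converges to a positive solution $K$ of (\ref{P}) with $f=0$. Hopf's lemma gives $k(K)>0$. We normalize $k(K)=1$ and apply Lemma \ref{L4}.

{\it Uniqueness.} A nontrivial nonnegative solution is positive. Let $K_1,K_2$ be positive solutions, and put $v=K_1+K_2$ and $w=K_1/v\in(0,1)$. Let $\alpha_j$ and $\beta_j$ be the minimum and maximum of $w$ on $S_{3r_j/4}$. By comparison,
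\begin{equation}\label{mp}
\alpha_{j+1}\le w\le\beta_{j+1}\quad{\rm in}\quad\Omega_{3r_{j+1}/4}\supset A_j .
\end{equation}
So $(w-\alpha_{j+1})v$ and $(\beta_{j+1}-w)v$ are nonnegative solutions in $A_j$. We use each of them as $u$ in Proposition \ref{PH}, with $D=A_j$ and $E=\{\frac58r_j\le|x|\le\frac78r_j\}$. After dilation by $1/r_j$, these sets are fixed, the potential is at most $4\Lambda$, and $n(D)\le2n_j$. Let $c_j=\int_EK_1/\int_Ev$. With $H_j=C\kappa_N(n_j)$ and $C\ge2$ independent of $j$, we obtain
$$
c_j-\alpha_{j+1}\le H_j(\alpha_j-\alpha_{j+1}),\qquad\beta_{j+1}-c_j\le H_j(\beta_{j+1}-\beta_j).
$$
Adding these gives $\beta_j-\alpha_j\le(1-H_j^{-1})(\beta_{j+1}-\alpha_{j+1})$. Since $0<w<1$, condition (\ref{W}) implies
$$
\beta_j-\alpha_j\le\prod_{i\ge j}(1-H_i^{-1})=0 .
$$
By (\ref{mp}), $w$ is constant.\fin

\section{Nonhomogeneous problem}

\subsection{Isolated singularities}

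We first compare the Green potential with $K$ near the origin.

\begin{proposition}\label{PA}
Under the hypotheses of Theorem \ref{T2} $(iv)$, let $P=\G[|f|]$. Then, at the origin:

$(a)$ $\overline P(r)=o(\overline K(r))$, and the mean of $P/K$ over $D_r$ tends to zero;

$(b)$ condition (\ref{Ka}) implies $P/K\to0$;

$(c)$ $f=O(|x|^{-2}\overline K(|x|))$ implies (\ref{Ka});

$(d)$ if $|V|\le C|x|^{-2}$, then $P/K\to0$ implies (\ref{Ka}).
\end{proposition}
{\bf Proof.} Constants below do not depend on small $r$. By (\ref{wH}), $K\ge c\overline K(r)$ in $\{r/4\le|x|\le4r\}$. In particular $\overline K(r)$ and $\overline K(r')$ are comparable for $r/2\le r'\le2r$. Since $\kappa_N(n_j)$ is bounded, Proposition \ref{PH} holds with a uniform constant on the small dilates of any fixed annulus. Next,
$$
\delta(r):=\min_{S_r}P/K\to0\quad{\rm as}\quad r\to0 .
$$
Otherwise $P\ge\delta K$, for some $\delta>0$, on a sequence of spheres shrinking to $0$. By comparison, $P-\delta K$ would be a nonnegative solution with source $|f|$, contradicting the minimality in Lemma \ref{L1}.

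$(a)$ Apply (\ref{H}) with $u=P$, $v=K$ and $E=D_r$, at a point where $\delta(r)$ is attained. This gives $\overline P(r)\le C\delta(r)\overline K(r)$. The second claim follows because $K\ge c\overline K(r)$ in $D_r$.

$(b)$ In $D_r$ write $P=P_0+h$, where $\LV P_0=|f|$ and $P_0=0$ on $\partial D_r$. Then $\LV h=0$ and $0\le h\le P$. Applying (\ref{H}) on a smaller annulus to the pairs $(h,K)$ and $(K,h)$, we find
$$
\max_{S_r}h/K\le C\min_{S_r}h/K\le C\delta(r).
$$
To estimate $P_0$, let $\lambda=4\Lambda r^{-2}$, so that $V\le\lambda$ in $D_r$. Let $Q$ solve $-\Delta Q+\lambda Q=|f|$ in $D_r$ with zero boundary values. Then $0\le Q\le P$, and the extension of $Q$ by zero satisfies $-\Delta Q\le|f|\chi_{D_r}$. By (\ref{mv}), part $(a)$ and (\ref{Ka}),
$$
M:=\max Q\le C\overline P(r)+C\sup_{D_r}W_f=o(\overline K(r)).
$$
The function $\Psi=M\exp(\sqrt\lambda(x_1+2r))-Q$ satisfies, in $D_r$,
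$$
0\le\Psi\le CM,\qquad\LV\Psi\le(-\Delta+\lambda)\Psi=-|f| .
$$
So $P_0+\Psi$ is a subsolution which is at most $CM$ on $\partial D_r$. Comparison gives $P_0\le CMK/\overline K(r)$, and $(b)$ follows.

$(c)$ Let $|x|=r$. Test $|f|\le-\Delta P+\lambda P$ with a cut-off function equal to $1$ in $B_{r/4}(x)$ and supported in $B_{r/2}(x)$. This gives $\int_{B_{r/4}(x)}|f|\le Cr^{N-2}\overline P(r)$. Splitting the integral defining $W_f$ at $\rho=\varepsilon r$, we get
$$
W_f(x)\le C\varepsilon^2\overline K(r)+C_\varepsilon\overline P(r).
$$
Now use $(a)$ and let $\varepsilon\to0$.

$(d)$ Let $|x|=r$. Since $\lambda r^2$ is fixed, the Green function of $-\Delta+\lambda$ in $B_{r/2}(x)$ with pole $x$ is comparable to that of $-\Delta$, that is, to $\int_{|x-y|}^{r/2}\rho^{1-N}d\rho$. As $-\Delta P+\lambda P\ge|f|$, we obtain $P(x)\ge cW_f(x)$. If $|V|\le C|x|^{-2}$, the classical Harnack inequality gives $K(x)\le C\overline K(r)$, and $(d)$ follows.\fin

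\subsection{Classification}

\noindent{\bf Proof of Theorem \ref{T2}.} Part $(iii)$ is contained in Lemma \ref{L1}.

Let $f\in L^1(\Omega,\Gamma dx)$. By Lemmas \ref{L1} and \ref{L4}, $u_k=\G[f]+kK$ solves (\ref{P}) and satisfies (\ref{I}). It is semibounded because $u_k\ge-\G[|f|]-|k|K$.

Let $u\ge-s$ be any semibounded solution. Then $h=u-\G[f]$ solves the homogeneous problem, and $h_-\le s+\G[|f|]$. Let $h_r$ solve $\LV h_r=0$ in $\Omega_r$ with $h_r=h_-$ on $\partial\Omega_r$. Comparison gives
$$
h_-\le h_r\le s+\G[|f|]\quad{\rm in}\quad\Omega_r .
$$
A subsequence therefore converges to a solution $h^*\ge h_-$ of the homogeneous problem. By Theorem \ref{T1}, both $h^*$ and $h+h^*$ are multiples of $K$. Hence $u=u_k$ for some $k$, and $k$ is determined by (\ref{I}).

If $u\ge0$, then $u+\G[f_-]$ is a nonnegative solution with source $f_+$. It dominates $\G[f_+]$, so $k\ge0$. This proves $(i)$ and $(ii)$.

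Finally $|u_k-kK|\le\G[|f|]$, with equality if $f\ge0$. So $(iv)$ follows from Proposition \ref{PA}.\fin

\section{Optimality and Applications}

\subsection{Nonuniqueness for $N\ge5$}

The potential will be supported on chains of small balls along $q$ rays ending at the origin. We treat the balls as nodes of an electrical network and use the standard bound of a Green function by an effective resistance, as in \cite[Chapter 2]{LP}. All the estimates needed are proved below.\medskip

\noindent{\bf Proof of Theorem \ref{T3}.} {\it Step 1: the potential.} Fix distinct unit vectors $e_1,\dots,e_q$ and $0\le\varphi\in C_c^\infty(B_{1/4})$ with $\int\varphi=1$. Let $m_j\to\infty$ be integers, chosen below, and put $\ell_j=r_{j+1}/m_j$. For $j\ge j_0$, the {\it balls of generation $j$ on the ray $a$} are the closed balls of radius $\ell_j/4$ centered at
$$
\big(r_{j+1}+(i-\tfrac12)\ell_j\big)e_a,\qquad i=1,\dots,m_j .
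$$
They lie in $A_j$. Let $X^a_j$ be their union, and put $X^a=\bigcup_jX^a_j$ and $X=\bigcup_aX^a$. Let $g$ be the Green function of $-\Delta$ in $\Omega$. If $j_0$ is large, then all $m_j\ge2$, the balls are disjoint, and for $x,y\in X$,
$$
c|x-y|^{2-N}\le g(x,y)\le C|x-y|^{2-N}.
$$
Moreover $|x-y|\ge c\max\{|x|,|y|\}$ if $x\in X^a$ and $y\in X\setminus X^a$. Here and below, constants do not depend on $j_0$ or on $(m_j)$.

On a ball $B$ of generation $j$ with center $x_B$, put $\sigma(x)=\ell_j^{1-N}\varphi((x-x_B)/\ell_j)$, and put $\sigma=0$ outside $X$. We write $d\sigma=\sigma dx$. Then $\sigma(B)=\ell_j$ and $\sigma(X^a_j)=r_{j+1}$. Define
$$
U(x)=\int g(x,y)\,d\sigma(y),\qquad V=-\sigma/U\ \ {\rm in}\ X,\qquad V=0\ \ {\rm elsewhere}.
$$
Then $V\le0$ is smooth away from $0$. On a ball of generation $j$ we have $U\ge c\ell_j^{3-N}$, so $|x|^2|V|\le Cm_j^2$. Also $|X\cap A_j|\le Cr_j^Nm_j^{1-N}$. Thus $n_j^{2p-N+1}\le C^{p+1}m_j^{2p-N+1}$ for $p<\infty$, and $n_j\le C_0m_j$ with one constant $C_0$ for all $p\in[\frac N2,\infty]$.

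Since $t_j\to\infty$, we may choose $m_j=\lfloor t_j/C_0\rfloor$ and then $j_0$. Then $n_j\le t_j$ for all $j$, and $\sum_j1/\kappa_N(m_j)<\infty$. Put
$$
\omega_j=r_j^{N-4}/\kappa_N(m_j),\qquad R_j=\sum_{i\ge j}\omega_i .
$$
Using $\kappa_N(m)\le Cm^{N-4}$ and exchanging the order of summation, we find
\begin{equation}\label{sum}
\ell_j^{N-4}\le C\omega_j,\qquad R_j\to0,\qquad\sum_jr_j^{4-N}R_j\le2\sum_j\frac1{\kappa_N(m_j)}<\infty .
\end{equation}

{\it Step 2: an integral equation.} For a bounded function $\phi$ on $X$, let $\phi_B$ be its $\sigma$-mean on the ball $B$, and let
$$
\T\phi(x)=\int g(x,y)\,(\phi(x)-\phi(y))\,d\sigma(y),\qquad x\in X .
$$
If $\T\phi=0$, then $u=\int g(\cdot,y)\phi(y)\,d\sigma(y)$ equals $U\phi$ on $X$, so that $-\Delta u=\sigma\phi=-Vu$ in $\Omega^*$. Since $|u|\le U\sup|\phi|$, elliptic regularity shows that $u$ solves (\ref{P}) with $f=0$. We shall construct $q$ such functions $\phi$.

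Let $X_J$ be the compact union of the balls of generation at most $J$. We extend functions in $C(X_J)$ by zero to $X$. The operator $\phi\mapsto U^{-1}\int g(\cdot,y)\phi(y)\,d\sigma(y)$ on $C(X_J)$ preserves positivity and has norm less than $1$, because $\sigma(X\setminus X_J)>0$. By the Neumann series, for $F\in C(X_J)$ the equation $\T\phi=F$ on $X_J$ has a unique solution $\phi=\T_J^{-1}F\in C(X_J)$, and $\phi\ge0$ if $F\ge0$. On $C(X_J)$ the operator $\T$ is symmetric with respect to $\sigma$, and
$$
\E(\phi):=\int\phi\,\T\phi\,d\sigma=\frac12\iint g(x,y)(\phi(x)-\phi(y))^2\,d\sigma(x)\,d\sigma(y).
$$
No constant below depends on $J$.

{\it Step 3: for every ball $B$ of generation $j$ and every $\phi\in C(X_J)$,}
\begin{equation}\label{res}
\phi_B^2\le CR_j\,\E(\phi).
\end{equation}
Let $B\subset X^a$ and $i\ge j$, and write $m=m_i$. Let $\phi_1,\dots,\phi_m$ be the means of $\phi$ on the consecutive balls of $X^a_i$, and let $I_i$ be the smallest interval containing them. Let $\E_i$ be the part of the above double integral over $X^a_i\times(X^a_i\cup X^a_{i+1})$. By Jensen's inequality,
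$$
\E_i\ge c\,\ell_i^{4-N}\sum_{k=1}^mk^{2-N}\Sigma_k,\qquad\Sigma_k=\sum_{l=1}^{m-k}(\phi_{l+k}-\phi_l)^2 .
$$
If $N\ge6$, then $|I_i|^2\le m\Sigma_1\le Cm\ell_i^{N-4}\E_i\le C\omega_i\E_i$.

If $N=5$, we use all step lengths $1\le k\le m$. Some residue class modulo $k$ in $\{1,\dots,m\}$ contributes at most $\Sigma_k/k$ to $\Sigma_k$. It has at most $m/k$ steps, so the oscillation of $\phi_l$ on it is at most $\sqrt{m\Sigma_k}/k$. Every index is within $k$ unit steps of this class. Therefore
$$
|I_i|^2\le\Big(2\sqrt{k\Sigma_1}+\frac{\sqrt{m\Sigma_k}}k\Big)^2\le8k\Sigma_1+2mk^{-2}\Sigma_k .
$$
Dividing by $k$ and summing over $k$ gives $|I_i|^2\ln(m+1)\le10m\sum_kk^{-3}\Sigma_k\le Cr_i\E_i$. So again $|I_i|^2\le C\omega_i\E_i$.

To join two generations, let $\lambda=\max\{\ell_i,\ell_{i+1}\}$, which is at most $r_{i+2}$. In each of $X^a_i$ and $X^a_{i+1}$, the balls contained in $B_\lambda(r_{i+1}e_a)$ have total mass at least $\lambda/2$. Jensen's inequality and (\ref{sum}) give
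$$
{\rm dist}(I_i,I_{i+1})^2\le C\lambda^{N-4}\E_i\le C(\omega_i+\omega_{i+1})\E_i .
$$
As $I_i=\{0\}$ for $i>J$, we have $|\phi_B|\le\sum_{i\ge j}\big(|I_i|+{\rm dist}(I_i,I_{i+1})\big)$. Since $\sum_i\E_i\le2\E(\phi)$, the Cauchy--Schwarz inequality proves (\ref{res}).

{\it Step 4: the Green function of $\T$.} For a ball $B$ of generation $j\le J$, let $\psi^B=\T_J^{-1}(\chi_B/\ell_j)\ge0$. Then $\E(\psi^B)=(\psi^B)_B$, so (\ref{res}) gives $(\psi^B)_B\le CR_j$. Let $\psi^B$ attain its maximum $M>0$ at $x\in X_J$. Then $\T\psi^B(x)>0$, because $\psi^B=0$ outside $X_J$. Hence $x\in B$, and
$$
\frac1{\ell_j}=\T\psi^B(x)\ge\int_Bg(x,y)(M-\psi^B(y))\,d\sigma(y)\ge c\,\ell_j^{3-N}\big(M-(\psi^B)_B\big).
$$
Thus $M\le CR_j+C\ell_j^{N-4}\le CR_j$. If $B'$ has generation $i\le J$, the symmetry of $\T$ now yields
\begin{equation}\label{green}
(\psi^B)_{B'}=(\psi^{B'})_B\le C\min\{R_i,R_j\}.
\end{equation}

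{\it Step 5: conclusion.} Let $\chi^a$ be the indicator function of $X^a$. Only pairs of points belonging to different rays contribute to $\T\chi^a$. So on the balls of generation $i$,
$$
|\T\chi^a|\le C\sum_lr_l\max\{r_l,r_i\}^{2-N}\le Cr_i^{3-N}.
$$
Put $h^a_J=\chi^a-\T_J^{-1}(\T\chi^a|_{X_J})$. Then $\T h^a_J=0$ on $X_J$ and $h^a_J=\chi^a$ outside $X_J$. A maximum larger than $1$ would give $\T h^a_J>0$ at a point of $X_J$, and a negative minimum would give $\T h^a_J<0$. Hence $0\le h^a_J\le1$. For a ball $B$ of generation $j\le J$, symmetry and (\ref{green}) give
\begin{equation}\label{close}
|(h^a_J-\chi^a)_B|=\Big|\int\psi^B\,\T\chi^a\,d\sigma\Big|\le C\sum_ir_i^{4-N}\min\{R_i,R_j\}=:\varepsilon_j .
\end{equation}
By (\ref{sum}) and dominated convergence, $\varepsilon_j\to0$.

Along a subsequence $J\to\infty$, $h^a_J$ converges weakly$^*$ in $L^\infty(X)$. Since $Uh^a_J=\int g(\cdot,y)h^a_J(y)\,d\sigma(y)$ on $X_J$, it also converges pointwise on $X$. The limit $h^a$ satisfies $0\le h^a\le1$, $\T h^a=0$ and (\ref{close}). Choose one ball of a large generation $j$ on each ray. By (\ref{close}), the $q\times q$ matrix of the means of $h^1,\dots,h^q$ on these balls is invertible. Hence the functions
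$$
K_a=\int g(\cdot,y)\,h^a(y)\,d\sigma(y),\qquad a=1,\dots,q,
$$
are linearly independent positive solutions of (\ref{P}) with $f=0$. Finally, $s=\sqrt{K_1K_2}$ satisfies $\LV s=\frac14s|\nabla\ln(K_1/K_2)|^2\not\equiv0$, which is $(V_2)$.\fin

\subsection{The Hardy--Leray potentials}

Let $V=\mu|x|^{-2}$ with $\mu\ge\mu_0$, and take $b=\Gamma_\mu$ on $\partial\Omega$. The numbers $n_j$ do not depend on $j$. Condition $(V_2)$ holds with $s=\Gamma_\mu(R^2-|x|^2)$ for large $R$, since $\LV s=(2N+4\tau_+)\Gamma_\mu>0$. So all of Theorem \ref{T2} applies.

For large $C$, the solution $\Phi=\Phi_\mu+C\Gamma_\mu$ is positive, and comparison gives $0\le\Gamma_\mu-\Gamma_r\le\Phi\max_{S_r}(\Gamma_\mu/\Phi)\to0$. Thus $\Gamma=\Gamma_\mu$. By \cite[Theorem 1.2]{CQZ}, the positive solution $G_\mu$ of the homogeneous problem with $G_\mu/\Phi_\mu\to1$ has an explicit Dirac mass $c_\mu>0$. Hence $K=G_\mu/c_\mu$, and our $k$ is $c_\mu$ times that of \cite{CQZ}.

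Here (\ref{I}) extends to all $\xi\in C^{1,1}(\overline\Omega)$ vanishing on $\partial\Omega$, as in \cite{CQZ}. Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $\xi_\varepsilon=\xi-(\xi-\xi(0))\zeta(\cdot/\varepsilon)\in\mathbb X$. Then
$$
|\LV^*(\xi-\xi_\varepsilon)|\le C|x|^{-1}\chi_{B_\varepsilon}.
$$
The convergence in mean in Theorem \ref{T2} $(iv)$ gives $u_k\in L^1(\Omega,|x|^{-1}\Gamma_\mu dx)$, so we may let $\varepsilon\to0$.

Compared with \cite[Theorem 1.3]{CQZ}, the asymptotic behavior now holds in mean for every $f\in L^1(\Omega,\Gamma_\mu dx)$. For the pointwise limit, $f=O(|x|^{-2}\Phi_\mu)$ replaces $f=o(|x|^{\tau_--2})$, and for $f\ge0$ the exact condition is $W_f=o(\Phi_\mu)$.

\begin{remark}\em
Uniqueness needs a side condition such as semiboundedness, and this applies to \cite[Theorem 1.3 $(i)$]{CQZ} as well. Let $\Omega=B_1$, $\mu>0$ and
$$
u=(|x|^{\alpha_-}-|x|^{\alpha_+})\frac{x_1}{|x|},\qquad\alpha_\pm=-\frac{N-2}2\pm\sqrt{\mu-\mu_0+N-1}.
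$$
Then $u$ solves (\ref{P}) with $f=0$, and $k(u)=0$ because $u$ is odd. For $\mu>0$ we have $\alpha_-+\tau_+-1>-N$, so $u\in L^1(\Omega,|x|^{-1}\Gamma_\mu dx)$. Hence $u$ satisfies (\ref{I}) with $f=0$ and $k=0$, even for the larger class of test functions.
\end{remark}

\subsection{Negative measure potentials}

In dimensions $N\le4$, the conditions on shells imposed in \cite{HN} can be removed. By Theorem \ref{T3}, this is impossible for $N\ge5$.

\begin{proposition}
Let $2\le N\le4$ and let $\nu\ge0$ be a Radon measure on $\R^N\setminus\{0\}$. Any two positive continuous distributional solutions of $\Delta u+u\nu=0$ in $B_1\setminus\{0\}$ which tend to zero at $S_1$ are proportional.
\end{proposition}
{\bf Proof.} Nonnegative continuous solutions are locally bounded superharmonic functions, so they belong to $H^1_{loc}$. By mollification, the equation can be tested with functions in $C_c\cap H^1$. For two positive solutions $u,v$, the test functions $v\phi$ and $u\phi$ give ${\rm div}(u^2\nabla(v/u))=0$. For $z=(v-ku)_+$, the test functions $\phi\min\{1,z/\varepsilon\}$ give $-\Delta z\le z\nu$. The proof of Lemma \ref{L2} applies to $\phi\in C_c\cap H^1$, and for $N\le4$ that of Lemma \ref{L3} applies to continuous $z$. Hence Proposition \ref{PH} holds for such solutions, with $\Lambda=0$ and $\nu$ in place of $V_-dx$.

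The uniqueness proof in Section 3.2, with $\Omega=B_1$, therefore applies once we have (\ref{mp}). Let $v=K_1+K_2$ and $w=K_1/v$. Test the equation for $v$ with $\zeta^2(v-\varepsilon)_+$, where $\zeta$ is smooth, $\zeta=0$ in $B_{r/2}$ and $\zeta=1$ in $\Omega_r$. Since $\nu(\Omega_{r/2})<\infty$, letting $\varepsilon\to0$ gives $\nabla v\in L^2(\Omega_r)$.

Let $M>\max_{S_r}w$, $\phi=(w-M)_+\chi_{\Omega_r}$ and $\eta=\min\{1,(v/\varepsilon-1)_+\}$. Testing ${\rm div}(v^2\nabla w)=0$ with $\eta^2\phi$, we get
$$
\int v^2|\nabla(\eta\phi)|^2=\int v^2\phi^2|\nabla\eta|^2\le4\int_{\Omega_r\cap\{v<2\varepsilon\}}|\nabla v|^2\to0\quad{\rm as}\quad\varepsilon\to0 .
$$
So $\phi$ is constant in $\Omega_r$, and it vanishes near $S_r$. Thus $w\le\max_{S_r}w$ in $\Omega_r$. The same argument for $1-w$ completes the proof of (\ref{mp}).\fin

\end{document}
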